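\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\rank}{{\rm rk}\,}

\begin{document}
\title[On monochromatic flats]{On monochromatic flats in coloured real point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C35; Secondary 05B35, 52C10}
\keywords{monochromatic flats, Motzkin--Rabin theorem, Borwein--Edelstein conjecture, hyperplane arrangements}

\begin{abstract}
Borwein and Edelstein conjectured that a finite set of red and blue points spanning a real space of dimension $m+n$ determines a red $m$-flat or a blue $n$-flat. We prove that dimension $m+n+\lfloor \min(m,n)/2\rfloor$ suffices, and we give an analogous bound for any number of colours.
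\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with finite sets of coloured points in the real projective space $\mathbb{P}^{d}_{\R}$ or, dually, with real arrangements of coloured hyperplanes. An $m$-flat of such a set is an $m$-dimensional projective subspace spanned by some of its points. A flat is \textbf{monochromatic} if all the points of the set lying on it have the same colour. The Motzkin--Rabin theorem, see \cite{Cha}, says that a non-collinear set of red and blue points in the plane has a monochromatic line. Borwein \cite{Bor} showed that a set spanning $\mathbb{P}^{d}_{\R}$ has a red line or a blue hyperplane. In 1983 Borwein and Edelstein \cite{BE} conjectured the natural common generalization: a set spanning $\mathbb{P}^{m+n}_{\R}$ has a red $m$-flat or a blue $n$-flat. We refer to \cite{BM} for a survey of this circle of problems.

The dimension $m+n$ cannot be lowered, as one sees by taking $m$ red and $n$ blue points which are projectively independent. The following example shows that the conjecture has content already for very special sets.
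\begin{ex}
Consider the points $e_i-e_j$, $1\leq i<j\leq N$, which are dual to the braid arrangement and span $\mathbb{P}^{N-2}_{\R}$. A colouring of these points is given by a graph $\Gamma$ on $N$ vertices, formed by the blue pairs, and by its complement $\overline{\Gamma}$. Red flats correspond to partitions of the vertices into independent sets of $\Gamma$, so the largest red flat has dimension $N-1-\chi(\Gamma)$. Likewise, the largest blue flat has dimension $N-1-\chi(\overline\Gamma)$. For this set the conjecture is therefore the Nordhaus--Gaddum inequality \cite{NG}
$$\chi(\Gamma)+\chi(\overline{\Gamma})\leq N+1.$$
\end{ex}

For $m,n\geq 2$, the best earlier bound known to us comes from Hansen's theorem on ordinary hyperplanes \cite{Han}. Bonnice and Edelstein \cite{BoEd} deduced from it that a set spanning $\mathbb{P}^{2k}_{\R}$ has a $k$-flat with exactly $k+1$ points, see also \cite{GK}. Taking $k=m+n$ and using the pigeonhole principle, one finds that dimension $2(m+n)$ suffices. The dimension $2k$ in their theorem is optimal, so it gives nothing better.

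Our main result, Theorem \ref{main}, states that \textbf{dimension}
$$m+n+\bigg\lfloor \frac{\min(m,n)}{2}\bigg\rfloor$$
\textbf{suffices}. We do not prove the full conjecture. The excess over the conjectured dimension drops from $m+n$ to at most $(m+n)/4$, and it no longer depends on the larger parameter. In particular, the conjecture holds \textbf{up to one dimension} when $\min(m,n)\leq 3$, and it holds \textbf{asymptotically} when one parameter is small compared with the other, see Corollary \ref{cor}. Theorem \ref{many} treats an arbitrary number of colours. Both results follow from Theorem \ref{split}, which does not involve colours and produces large flats that split into pieces of a prescribed kind.

The use of a cell cut out by the connecting hyperplanes, and of a hyperplane nearest to a given point, goes back to Motzkin \cite{Mot} and Hansen \cite{Han}. What we add is a minimization over only those hyperplanes which miss the cell, and an induction in which a dimension is given up only when it is forced.

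\section{Inner hyperplanes of real configurations}
We first fix the notation. Let $V$ be a real vector space of dimension $r$. A \emph{configuration} in $V$ is a finite spanning set $E$ of non-zero, pairwise non-proportional vectors, called \emph{points}. We rescale points freely. A \emph{flat} is a linear subspace spanned by a subset of $E$, the zero subspace included, and its \emph{rank} is its dimension. Thus a projective $m$-flat is a flat of rank $m+1$. A \emph{hyperplane} always means a flat of rank $r-1$. Every flat $F$ carries the configuration $E\cap F$, and all our notions apply to it.

\begin{definition}
A flat $F$ \emph{splits} into flats $F_1,\ldots,F_s$, written $F=F_1\boxplus\cdots\boxplus F_s$, if $F$ is the direct sum of the $F_i$ and every point of $E\cap F$ lies in some $F_i$. A non-zero flat is \emph{irreducible} if it does not split into two non-zero flats.
\end{definition}
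Splittings can be refined and regrouped. Moreover, if $F=F_1\boxplus\cdots\boxplus F_s$ and $G_i\subset F_i$ are flats, then
\begin{equation}
\label{sub}
G_1+\cdots+G_s=G_1\boxplus\cdots\boxplus G_s,
\end{equation}
because $F_i\cap(G_1+\cdots+G_s)=G_i$.

A vector $u\in V$ is \emph{generic} if it lies on no hyperplane. For such a $u$ and a hyperplane $H$, let $\varphi_H$ be the linear form with kernel $H$ and $\varphi_H(u)=1$. The \emph{cell} of $u$ is the convex cone
$$\sigma(V,u)=\{z\in V \, : \, \varphi_H(z)\geq 0 \text{ for every hyperplane } H\}.$$
For $V=0$ we take $u=0$ and $\sigma(V,u)=\{0\}$.
\begin{definition}
A hyperplane $F$ is \emph{inner} if $F\cap\sigma(V,u)=\{0\}$.
\end{definition}

The goal of this section is the following result.
\begin{prop}
\label{nearest}
Let $V$ be irreducible and let $u$ be generic. There exist an inner hyperplane $F$ and a point $p\in E\setminus F$ with the following property. If $\pi:V\to F$ is the projection along $p$, then for every $x\in E\setminus F$ one of the vectors $\pm\pi(x)$ lies in $\sigma(F,\pi(u))$.
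\end{prop}
Its proof needs two lemmas. The first shows, in particular, that $\sigma(F,\pi(u))$ is defined.
\begin{lem}
\label{proj}
Let $F$ and $P$ be flats with $V=F\oplus P$, let $\pi:V\to F$ be the projection along $P$, and let $u$ be generic. Then $\pi(u)$ is generic in $F$, and
$$\pi(\sigma(V,u))\subset\sigma(F,\pi(u)).$$
\end{lem}
\begin{proof}
If $G$ is a hyperplane of $F$, then $G+P=\pi^{-1}(G)$ is a hyperplane of $V$. Hence $\pi(u)\notin G$. Let $\psi_G$ be the form on $F$ with kernel $G$ and $\psi_G(\pi(u))=1$. Then $\varphi_{G+P}=\psi_G\circ\pi$, which gives the inclusion.
\end{proof}

Irreducibility of $V$ means that the matroid of $E$ is connected. We shall use a theorem of Tutte, see \cite[Theorem 4.3.1]{Ox}: if $p$ is an element of a connected matroid, then the deletion of $p$ or the contraction of $p$ is connected.
\begin{lem}
\label{inner}
If $V$ is irreducible and $u$ is generic, then there is an inner hyperplane.
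\end{lem}
\begin{proof}
We use induction on $|E|$ and write $\sigma=\sigma(V,u)$. If $r=1$, the zero flat is an inner hyperplane, so let $r\geq 2$.

We first find a point $p$ with $\R p\cap\sigma=\{0\}$. Choose a basis $b_1,\ldots,b_r$ in $E$. By irreducibility there is a further point $e\in E$. It has at least two non-zero coordinates, say the first two. Put $S=\langle b_3,\ldots,b_r\rangle$. The images of $b_1,b_2,e$ span three distinct lines in the plane $V/S$, and their preimages are hyperplanes of $V$. These lines cut $V/S$ into six sectors. The image of $u$ lies in the interior of one sector, and the image of $\sigma$ lies in its closure. This closed sector meets one of the three lines only at the origin. We take for $p$ the corresponding point among $b_1,b_2,e$.

By Tutte's theorem there are two cases.

{\bf Case 1: the deletion of $p$ is connected.} The set $E\setminus\{p\}$ spans $V$, since otherwise $\R p$ would split off. Its hyperplanes are hyperplanes of $E$. Hence $u$ is generic for it, and its cell contains $\sigma$. By induction it has an inner hyperplane, which is then inner for $E$ as well.

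{\bf Case 2: the contraction of $p$ is connected.} Take the images of $E\setminus\{p\}$ in $\overline V=V/\R p$, keeping one vector from each class of proportional ones. This is an irreducible configuration with fewer points, whose hyperplanes are the images of the hyperplanes of $V$ through $p$. So the image $\bar u$ of $u$ is generic, and $\sigma$ maps into $\sigma(\overline V,\bar u)$. By induction $\overline V$ has an inner hyperplane. Its preimage $F$ is a hyperplane of $V$ with $F\cap\sigma\subset\R p\cap\sigma=\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nearest}]
Take an inner hyperplane $F_0$, given by Lemma \ref{inner}, and a point $p\notin F_0$, with its sign chosen so that $\varphi_{F_0}(p)>0$. Among the inner hyperplanes $F$ with $\varphi_F(p)>0$, choose one for which $\varphi_F(p)$ is smallest. After a positive rescaling of $p$ we have $\varphi_F(p)=1$.

Let $x\in E\setminus F$ and rescale it so that $\varphi_F(x)=1$. We claim that $\pi(x)\in\sigma(F,\pi(u))$. If not, then in the notation of Lemma \ref{proj} there is a hyperplane $G$ of $F$ with $\psi_G(\pi(x))=-a<0$. Put $H=G+\R p$, so that $\varphi_H=\psi_G\circ\pi$, and consider the form
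\begin{equation}
\label{convex}
\theta=\frac{a\,\varphi_F+\varphi_H}{a+1}.
\end{equation}
It vanishes on $G$ and at $x$, and $\theta(u)=1$. Hence $\theta=\varphi_{F'}$ for the hyperplane $F'=G+\R x$.

If $z\in F'\cap\sigma(V,u)$, then $\varphi_F(z)\geq0$, $\varphi_H(z)\geq 0$ and $\theta(z)=0$. By \eqref{convex} we get $\varphi_F(z)=0$, so $z=0$ because $F$ is inner. Thus $F'$ is inner. But
$$0<\varphi_{F'}(p)=\frac{a}{a+1}<1=\varphi_F(p),$$
which contradicts the choice of $F$.
\end{proof}

\section{Splitting flats into pieces of a prescribed kind}
We now turn Proposition \ref{nearest} into a purely combinatorial statement.
\begin{definition}
A family $\G$ of flats is \emph{additive} if $0\in\G$ and if every flat which splits into members of $\G$ belongs to $\G$. A flat $C\in\G$ is \emph{critical} if it is contained in a flat $D\notin\G$ with $\rank D=\rank C+1$.
\end{definition}
We do not require $\G$ to be closed under taking subflats.
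\begin{thm}
\label{split}
Let $E$ be a configuration in a real vector space $V$ of dimension $r$, and let $\G$ be an additive family of flats. Then for some $s\geq 0$ there is a flat
$$W=B\boxplus C_1\boxplus\cdots\boxplus C_s$$
of rank $r-s$, where $B\in\G$ and $C_1,\ldots,C_s$ are critical.
\end{thm}
\begin{proof}
We prove by induction on $r$ that, for every generic $u$, one can also arrange that
\begin{equation}
\label{extra}
W\cap\sigma(V,u)\subset B.
\end{equation}
For $r=0$ take $W=B=0$ and $s=0$. Let $r\geq 1$. The induction hypothesis applies to every proper flat $F$, with the family of those members of $\G$ which lie in $F$. A flat that is critical in $F$ is also critical in $V$.

Suppose first that $V=F_1\boxplus F_2$ with $F_1,F_2\neq0$, and write $u=u_1+u_2$ accordingly. By Lemma \ref{proj}, $u_i$ is generic in $F_i$. Let $W_i,B_i,s_i$ be given by induction for $(F_i,u_i)$. By \eqref{sub}, the flat $W=W_1+W_2$ splits into $B=B_1\boxplus B_2\in\G$ and $s=s_1+s_2$ critical flats. It has rank $r-s$. If $z=z_1+z_2\in W\cap\sigma(V,u)$, then Lemma \ref{proj} gives $z_i\in W_i\cap\sigma(F_i,u_i)\subset B_i$. So \eqref{extra} holds.

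Suppose now that $V$ is irreducible. Take $F$, $p$ and $\pi$ as in Proposition \ref{nearest}, and put $\sigma'=\sigma(F,\pi(u))$. By induction there is a flat
$$W'=B'\boxplus C_1\boxplus\cdots\boxplus C_{s'}\subset F$$
of rank $r-1-s'$, where $B'\in\G$, the $C_j$ are critical, and $W'\cap\sigma'\subset B'$. Consider the flat $D=B'+\R p=\pi^{-1}(B')$.

{\bf Case 1: $D\in\G$.} Put $W=W'+\R p=\pi^{-1}(W')$, $B=D$ and $s=s'$. Then $W$ has rank $r-s$, and it is the direct sum of $D,C_1,\ldots,C_s$. Let $x\in E\cap W$. If $x\in F$, then $x\in W'$, so $x$ lies in $B'$ or in some $C_j$. If $x\notin F$, then by Proposition \ref{nearest} one of $\pm\pi(x)$ lies in $W'\cap\sigma'\subset B'$, so $x\in D$. Therefore
$$W=D\boxplus C_1\boxplus\cdots\boxplus C_s.$$
If $z\in W\cap\sigma(V,u)$, then $\pi(z)\in W'\cap\sigma'\subset B'$ by Lemma \ref{proj}. Hence $z\in D$, which is \eqref{extra}.

{\bf Case 2: $D\notin\G$.} Then $B'$ is critical. Put $W=W'$, $B=0$, $s=s'+1$ and $C_s=B'$. The rank of $W$ is $r-s$. Since $W\subset F$ and $F$ is inner, we have $W\cap\sigma(V,u)=\{0\}$, which is \eqref{extra}.
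\end{proof}

\begin{ex}
Let $\G$ consist of the flats whose points are linearly independent. Every flat of rank one belongs to $\G$, so critical flats are non-zero and $s\leq r-s$. Hence $W$ is a flat of rank at least $r/2$ whose points are independent. This is the theorem of Bonnice and Edelstein \cite{BoEd} quoted in the introduction.
\end{ex}

\section{Bounds on the ranks of monochromatic flats}
From now on each point of $E$ has one of the colours $1,\ldots,t$. For a flat $F$, let $\rho_i(F)$ be the largest rank of a flat contained in $F$ all of whose points have colour $i$, and put
$$\rho(F)=\rho_1(F)+\cdots+\rho_t(F).$$
Each $\rho_i$ is monotone under inclusion. By \eqref{sub} we also have
\begin{equation}
\label{add}
\rho_i(F_1\boxplus\cdots\boxplus F_s)\geq\rho_i(F_1)+\cdots+\rho_i(F_s).
\end{equation}
\begin{definition}
A flat $D$ is \emph{deficient} if $\rho(D)<\rank D$.
\end{definition}
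The Borwein--Edelstein conjecture says that, for two colours, deficient flats do not exist. The next result shows that each unit of deficiency of $V$ requires a separate deficient flat, and that the monochromatic ranks of these flats add up.
\begin{prop}
\label{def}
For some $s\geq0$ there are deficient flats $D_1,\ldots,D_s$ with $\rho(D_j)=\rank D_j-1$, such that $r\leq\rho(V)+s$ and
\begin{equation}
\label{sum}
\rho_i(V)\geq\rho_i(D_1)+\cdots+\rho_i(D_s)\quad\text{for every colour } i.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{add}, the flats which are not deficient form an additive family $\G$. Let $W=B\boxplus C_1\boxplus\cdots\boxplus C_s$ be given by Theorem \ref{split}. Then $W\in\G$, so
$$r-s=\rank W\leq\rho(W)\leq\rho(V).$$
Each $C_j$ lies in a deficient flat $D_j$ of rank $\rank C_j+1$, and
$$\rank C_j\leq\rho(C_j)\leq\rho(D_j)\leq\rank D_j-1=\rank C_j.$$
So equality holds throughout. Since $\rho_i(C_j)\leq\rho_i(D_j)$ for every $i$, it follows that $\rho_i(C_j)=\rho_i(D_j)$ for every $i$. Applying \eqref{add} to $W$, we obtain \eqref{sum}.
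\end{proof}

It remains to see that a deficient flat cannot have small monochromatic ranks. For this we recall the theorem of \cite{Bor}. Its affine and projective forms are equivalent, since a finite set lies in an affine chart.
\begin{thm}[Borwein]
\label{bor}
Every finite set of red and blue points spanning $\mathbb{P}^{d}_{\R}$, $d\geq2$, has a red line or a blue hyperplane.
\end{thm}
\begin{lem}
\label{small}
Let $D$ be a deficient flat. If $t=2$, then $\rho_1(D)\geq2$ and $\rho_2(D)\geq2$. For every $t$, one has $\rank D\geq5$.
\end{lem}
\begin{proof}
Let $t=2$. A monochromatic flat is not deficient, so both colours occur in $D$. Hence $\rho_1(D),\rho_2(D)\geq1$ and $\rank D\geq3$. If $\rho_1(D)=1$, then Theorem \ref{bor} gives $\rho_2(D)\geq\rank D-1$, and $D$ is not deficient. So $\rho_1(D)\geq2$, and by symmetry $\rho_2(D)\geq2$. In particular, $\rank D\geq5$.

For $t\geq3$ we use induction on $t$, the case $t=1$ being empty. Let $F$ be a flat of rank at most $4$, and regard the colours $2,\ldots,t$ as a single colour. By the case $t=2$, there is a flat $G\subset F$ without points of colour $1$ such that $\rho_1(F)+\rank G\geq\rank F$. By induction $\rho_2(G)+\cdots+\rho_t(G)\geq\rank G$. So $F$ is not deficient.
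\end{proof}

We can now prove the main result.
\begin{thm}
\label{main}
Let $m,n\geq1$. Every finite set of red and blue points spanning $\mathbb{P}^{d}_{\R}$, where
$$d\geq m+n+\bigg\lfloor\frac{\min(m,n)}{2}\bigg\rfloor,$$
has a red $m$-flat or a blue $n$-flat.
\end{thm}
\begin{proof}
Let red be colour $1$ and blue be colour $2$, and suppose that neither flat exists. Subflats of monochromatic flats are monochromatic, so $\rho_1(V)\leq m$ and $\rho_2(V)\leq n$. Take $s$ as in Proposition \ref{def}. By \eqref{sum} and Lemma \ref{small} we have $2s\leq m$ and $2s\leq n$. Therefore
$$d+1=r\leq\rho_1(V)+\rho_2(V)+s\leq m+n+\bigg\lfloor\frac{\min(m,n)}{2}\bigg\rfloor,$$
a contradiction.
\end{proof}

\begin{thm}
\label{many}
Let $m_1,\ldots,m_t\geq1$. Every finite set of points with colours $1,\ldots,t$ spanning $\mathbb{P}^{d}_{\R}$, where
$$d\geq\bigg\lfloor\frac{5}{4}(m_1+\cdots+m_t)\bigg\rfloor,$$
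has an $m_i$-flat of colour $i$ for some $i$.
\end{thm}
\begin{proof}
Put $M=m_1+\cdots+m_t$. If no such flat exists, then $\rho(V)\leq M$. In Proposition \ref{def} we have $\rho(D_j)=\rank D_j-1\geq4$ by Lemma \ref{small}. Summing \eqref{sum} over the colours gives $4s\leq M$. Hence $d+1=r\leq M+\lfloor M/4\rfloor$, a contradiction.
\end{proof}
\begin{rk}
Independent points show that $d\geq M$ is necessary in Theorem \ref{many}, while \cite{BoEd} gives the sufficient condition $d\geq2M$.
\end{rk}

To compare Theorem \ref{main} with the conjecture, let $d(m,n)$ be the least integer such that every finite set of red and blue points spanning a real projective space of dimension at least $d(m,n)$ has a red $m$-flat or a blue $n$-flat. As noted in the introduction, $d(m,n)\geq m+n$.
\begin{conj}[Borwein--Edelstein]
\label{conj}
For all $m,n\geq1$ one has $d(m,n)=m+n$.
\end{conj}
\begin{cor}
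\label{cor}
For $1\leq m\leq n$ one has
$$m+n\leq d(m,n)\leq n+\lfloor 3m/2\rfloor.$$
In particular, $d(m,n)\in\{m+n,\,m+n+1\}$ for $m\in\{2,3\}$, and $d(m,n)/(m+n)\to1$ as $m/n\to0$.
\end{cor}
\begin{proof}
The upper bound is Theorem \ref{main}, and the remaining statements follow from the two bounds.
\end{proof}
\begin{rk}
By Corollary \ref{cor}, every two-coloured finite set spanning $\R^5$ has a monochromatic plane, where \cite{BoEd} requires $\R^8$. Our argument does not decide whether $\R^4$ is enough. On the other hand, progress for small parameters would improve the bound in general. Suppose that Conjecture \ref{conj} holds whenever $\min(m,n)<q$. Then every deficient flat has $\rho_1,\rho_2\geq q$, and the proof of Theorem \ref{main} gives $d(m,n)\leq m+n+\lfloor\min(m,n)/q\rfloor$ for all $m$ and $n$.
\end{rk}

\begin{thebibliography}{99}
\bibitem{BoEd} W. Bonnice and M. Edelstein, Flats associated with finite sets in $\mathbb{P}^d$. \emph{Nieuw Arch. Wisk.} \textbf{15} (1967), 11--14.
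\bibitem{Bor} P. Borwein, On monochrome lines and hyperplanes. \emph{J. Combin. Theory Ser. A} \textbf{33} (1982), 76--81.
\bibitem{BE} P. Borwein and M. Edelstein, A conjecture related to Sylvester's problem. \emph{Amer. Math. Monthly} \textbf{90} (1983), 389--390.
\bibitem{BM} P. Borwein and W. O. J. Moser, A survey of Sylvester's problem and its generalizations. \emph{Aequationes Math.} \textbf{40} (1990), 111--135.
\bibitem{Cha} G. D. Chakerian, Sylvester's problem on collinear points and a relative. \emph{Amer. Math. Monthly} \textbf{77} (1970), 164--167.
\bibitem{GK} J. Geelen and M. E. Kroeker, A Sylvester--Gallai-type theorem for complex-representable matroids. arXiv:2212.03307.
\bibitem{Han} S. Hansen, A generalization of a theorem of Sylvester on the lines determined by a finite point set. \emph{Math. Scand.} \textbf{16} (1965), 175--180.
\bibitem{Mot} Th. Motzkin, The lines and planes connecting the points of a finite set. \emph{Trans. Amer. Math. Soc.} \textbf{70} (1951), 451--464.
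\bibitem{NG} E. A. Nordhaus and J. W. Gaddum, On complementary graphs. \emph{Amer. Math. Monthly} \textbf{63} (1956), 175--177.
\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
\end{thebibliography}
\end{document}
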